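\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newcommand{\mc}{\mathfrak{c}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Gal}{Gal}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\title{An obstruction to aspherical neighborhoods:\\ singular surfaces and arithmetic threefolds}
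\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a normal surface singularity has no basis of aspherical \'etale neighborhoods if the Jacobian of one of its exceptional curves degenerates.
Thus Artin's theorem on $K(\pi,1)$-neighborhoods fails for singular complex varieties.
The same obstruction shows that H\"ubner's theorem on arithmetic surfaces fails in dimension three, for coefficients prime to the residue characteristic and, over suitable base rings, even for regular schemes.
\end{abstract}

\section{Introduction}

By a theorem of Artin (\cite{SGA4}, Exp.~XI), every point of a smooth complex variety has arbitrarily small Zariski neighborhoods with contractible universal covering.
Such $K(\pi,1)$-neighborhoods are the algebraic substitute for the small balls of topology, and they reduce \'etale cohomology to group cohomology.
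Artin obtains them as iterated fibrations in affine curves.
It is natural to ask whether they still exist when no such fibrations are available, that is, at singular points and on arithmetic schemes.

There is a good deal of positive evidence.
Friedlander \cite{Fri73} constructs \'etale neighborhoods on smooth varieties of positive characteristic which are $K(\pi,1)$ after completion at an invertible prime~$\ell$.
Achinger \cite{Ach17} proves that every connected affine $\mF_p$-scheme, however singular, is $K(\pi,1)$ if all coverings, including the wild ones, are taken into account.
In mixed characteristic, Faltings \cite{Fal88} and Achinger \cite{Ach15} find neighborhoods on smooth and log smooth schemes whose \emph{generic fiber} is $K(\pi,1)$.
The article \cite{Ach15} also gives a counterexample in equal characteristic zero, which again concerns the generic fiber and not the neighborhood itself.

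For arithmetic schemes themselves, Schmidt \cite{Sch10} settles the case of dimension one.
H\"ubner \cite{Hue17} treats normal arithmetic surfaces over $p$-adic rings of integers and over many other henselian discrete valuation rings, with no restriction on the singularities.
Under a condition on roots of unity she obtains bases of \'etale neighborhoods which are $K(\pi,1)$ with respect to a full class~$\mc$ of finite groups of order prime to~$p$.
Surfaces over number rings are studied in \cite{Hue16}.

We show that the general question has a negative answer.
As in \cite{Hue17}, $\mN(\mc)$ denotes the set of orders of the groups in~$\mc$.

\begin{theorem} \label{introarithmetic}
 Let $\mc$ be a nontrivial full class of finite groups and $p \notin \mN(\mc)$ a prime.
 In each of the following cases there are a flat $R$-scheme~$X$ of finite type and a geometric point of~$X$ which has no basis of \'etale neighborhoods that are $K(\pi,1)$ with respect to~$\mc$.
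 \begin{enumerate}[label=(\roman*)]
  \item $R$ is $\mZ$, or a henselian discrete valuation ring dominating~$\mZ_p$ with residue field algebraic over~$\mF_p$, and $X$ is normal of dimension three.
  \item $R$ is a strictly henselian discrete valuation ring of mixed characteristic $(0,p)$ whose residue field is not algebraic over~$\mF_p$, and $X$ is regular of dimension three.
  \item $R$ is $\mZ$ or~$\mZ_p$, and $X$ is normal of dimension four with smooth generic fiber.
 \end{enumerate}
\end{theorem}

Case~(i) covers all base rings of \cite{Hue17}, Theorem~1.1.
Case~(ii) covers the strict henselization of $\mZ[t]_{(p)}$, to which \cite{Hue17}, Theorem~10.1 applies.
So the restriction to surfaces in these theorems cannot be removed.

The source of all these examples is a general constraint on the singularities of aspherical surfaces over a field.
Let $E$ be a smooth projective connected curve over an algebraically closed field~$k$, and let $q$ be a prime or zero.
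We say that $E$ \emph{degenerates in characteristic~$q$} if there are a complete discretely valued field~$F$ with algebraically closed residue field of characteristic~$q$ and an embedding $k \hookrightarrow \bar{F}$ such that the Jacobian of~$E_{\bar{F}}$ does not have (potentially) good reduction.
An elliptic curve whose $j$-invariant is transcendental over the prime field degenerates in the characteristic of~$k$: take $1/j$ as a uniformizer.
If $j$ is an algebraic number which is not integral at~$q$, the curve degenerates in characteristic~$q$.

\begin{theorem} \label{introsurfaces}
 Let $U$ be a connected normal surface over an algebraically closed field~$k$ which carries two algebraically independent invertible functions.
 Suppose that some smooth exceptional curve of a resolution of~$U$ degenerates in characteristic~$q$.
 \begin{enumerate}[label=(\roman*)]
  \item If $\mc$ is a nontrivial full class with $q \notin \mN(\mc)$, then $U$ is not $K(\pi,1)$ with respect to~$\mc$.
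  \item If $k = \mC$ and $q = 0$, then the topological space $U(\mC)$ is not aspherical.
 \end{enumerate}
\end{theorem}

The condition on invertible functions holds for all sufficiently small \'etale neighborhoods of a point.
For instance, the vertex of the cone over a complex elliptic curve with transcendental $j$-invariant has no small aspherical neighborhoods at all, be it in the topological, the profinite or the pro-$\ell$ sense.
By Achinger's theorem the hypothesis $q \notin \mN(\mc)$ cannot be dropped.

Our method needs moduli in the singularity.
It says nothing about smooth schemes over a discrete valuation ring, about regular schemes over~$\mZ_p$ or~$\mZ$, or about two-dimensional schemes over~$\mZ$.

Let us describe the argument in topological terms.
Suppose that $U$ is aspherical with fundamental group~$\pi$, and let $y$ be a singular point with link~$L$.
Remove the preimage of~$y$ from the universal covering.
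The first homology of the remaining space is a direct sum of copies of~$H_1(L)$, which $\pi$ permutes freely.
A class in $H^1(L)$ therefore assigns a number $s(\gamma)$ to each loop~$\gamma$ in $U-y$ that is contractible in~$U$.
Moreover, $s(\gamma)$ vanishes as soon as $\gamma$ commutes with a loop that is not contractible in~$U$.
This observation is modeled on the freeness of the relation module of an aspherical presentation (compare \cite{Lyn50}).

Commuting loops are supplied by degenerations.
If an exceptional curve degenerates, we let the whole surface~$U$ degenerate with it.
Each double curve~$N$ of a semistable limit has a vanishing loop~$\gamma_N$, which commutes with all loops in a tube around~$N$.
Form the effective $1$-cycle
\[
 \Xi = \sum_N s(\gamma_N)^2 \, N,
\]
where $N$ runs through the double curves for which $\gamma_N$ is contractible in~$U$.
The central point is that $\Xi$ has intersection number zero with every component of the special fiber.
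On the other hand, if $u$ is an invertible function, then $\Xi$ meets the zeros of $u - u(y)$ and avoids its poles.
This is impossible for a principal divisor.

Section~\ref{linking} constructs the character~$s$ in the \'etale setting, and Section~\ref{weights} contains the intersection theory.
They are combined in Section~\ref{degenerating}.
In Section~\ref{global} we replace the construction of~$s$ by a duality argument, which works over global bases.
The theorems are proved in Section~\ref{main}.

\section{Setup and notation} \label{setup}

A full class of finite groups is one that is closed under subgroups, quotients and extensions.
We fix a full class~$\mc$ and a prime $\ell \in \mN(\mc)$, and put $\Lambda_n = \mZ/\ell^n\mZ$.
Over an algebraically closed field of characteristic different from~$\ell$ we identify $\mZ_\ell(1)$ with~$\mZ_\ell$.
Surfaces and \'etale neighborhoods are assumed to be connected, separated and of finite type.

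Let $U$ be a connected noetherian scheme on which $\ell$ is invertible.
We write $\pi = \pi_1(U)(\mc)$ for the maximal pro-$\mc$ quotient of its fundamental group and $\tilde{U} \to U$ for the corresponding pro-covering.
The scheme~$U$ is $K(\pi,1)$ with respect to~$\mc$ if the pro-$\mc$ completion of its \'etale homotopy type \cite{AM69} has no higher homotopy groups.
By \cite{Sch07}, Proposition~2.1 (see also \cite{Hue17}, Proposition~1.2) this implies
\begin{equation} \label{acyclic}
 H^i(\tilde{U},\Lambda_n) = 0 \qquad \text{for all } i,n \geq 1.
\end{equation}
This is the only consequence of the $K(\pi,1)$-property that we use.

\begin{lemma} \label{torsionfree}
 Suppose that $U$ is $K(\pi,1)$ with respect to~$\mc$.
 \begin{enumerate}[label=(\roman*)]
  \item Let $Q \subseteq \pi$ be a closed subgroup and $U_Q = \tilde{U}/Q$. Then $H^i(Q,M) = H^i(U_Q,M)$ for every finite $\ell$-primary $Q$-module~$M$.
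  \item If $U$ has finite $\ell$-cohomological dimension, then $\pi$ has no element of order~$\ell$.
 \end{enumerate}
\end{lemma}

\begin{proof}
 Part~(i) follows from \eqref{acyclic} and the Hochschild--Serre spectral sequence.
 In~(ii) it shows that $\pi$ has finite $\ell$-cohomological dimension.
\end{proof}

All schemes~$U$ in our applications have finite $\ell$-cohomological dimension by \cite{SGA4}, Exp.~X.
We probe them with surfaces over fields.

\begin{definition}
 A \emph{test surface} for~$U$ consists of a normal affine surface~$S$ over an algebraically closed field~$k$, a closed point $y \in S$ and a morphism of schemes $f : S \to U$.
 It has \emph{enough units} if $\mu_\ell$ is constant on~$U$ and there are $u_1,u_2 \in \mO(U)^\times$ whose pullbacks to~$S$ are algebraically independent over~$k$.
\end{definition}

Given a test surface we put
\[
 G = \pi_1(S-y)(\mc), \qquad \rho : G \to \pi, \qquad K = \ker \rho.
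\]
Let $S_{(y)}$ be the strict localization of~$S$ at~$y$ and $L = S_{(y)} - y$.
Since $S_{(y)}$ is simply connected, the homomorphism $\pi_1(L) \to G$, which is defined up to conjugation, takes values in~$K$.
We also have $H^1(L,\Lambda_n) = H^2_y(S,\Lambda_n)$.

\section{Linking characters} \label{linking}

In this section $U$ is $K(\pi,1)$ with respect to~$\mc$ and has finite $\ell$-cohomological dimension, and $(S,y,f)$ is a test surface.

\begin{definition}
 A \emph{linking character} is a continuous homomorphism $s : K \to \mZ_\ell$ with the following properties.
 \begin{enumerate}[label=(\roman*)]
  \item It is invariant under conjugation by~$G$.
  \item If $s(\gamma) \neq 0$, then the image in~$\pi$ of the centralizer of~$\gamma$ in~$G$ has order prime to~$\ell$.
 \end{enumerate}
 We say that $s$ \emph{extends} $a \in H^1(L,\mZ_\ell)$ if its pullback to $\pi_1(L)$ is~$a$.
\end{definition}

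Put $\tilde{S}^* = (S-y) \times_U \tilde{U}$, and write $C(\pi,A)$ for the $\pi$-module of continuous functions from~$\pi$ to a discrete abelian group~$A$.

\begin{lemma} \label{criterion}
 Let $a \in H^1(L,\mZ_\ell)$.
 Suppose that there are $\pi$-equivariant homomorphisms
 \[
  \theta_n : C(\pi,\Lambda_n) \to H^1(\tilde{S}^*,\Lambda_n)
 \]
 such that the classes $\theta_n(1)$ are compatible for varying~$n$ and restrict to $a \bmod \ell^n$ on every lift of~$L$.
 Then $a$ extends to a linking character.
\end{lemma}

\begin{proof}
 The connected component of~$\tilde{S}^*$ containing the base point has stabilizer $\rho(G)$, and its pro-$\mc$ fundamental group is~$K$.
 Restricting $\theta_n(\varphi)$ to it we obtain $s_n(\varphi) \in \Hom(K,\Lambda_n)$ with
 \[
  s_n(\rho(g)\varphi)(g\gamma g^{-1}) = s_n(\varphi)(\gamma) \qquad (g \in G,\ \gamma \in K).
 \]
 Hence $s = \varprojlim s_n(1)$ is invariant, and it extends~$a$.

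 Suppose that the image of the centralizer of $\gamma \in K$ has order divisible by~$\ell$.
 By Lemma~\ref{torsionfree} there is $g \in G$ commuting with~$\gamma$ such that $\delta = \rho(g)$ generates a closed subgroup $\Delta \cong \mZ_\ell$.
 The module $C(\pi,\Lambda_n)$ is coinduced as a $\Delta$-module.
 So the group $H^1(\Delta,C(\pi,\Lambda_n))$, which is the cokernel of $\delta - 1$, vanishes.
 Write $1 = \delta\varphi - \varphi$. Then
 \[
  s_n(1)(\gamma) = s_n(\delta\varphi)(g\gamma g^{-1}) - s_n(\varphi)(\gamma) = 0.
 \]
 As $n$ is arbitrary, $s(\gamma) = 0$.
\end{proof}

\begin{proposition} \label{existence}
 A class $a \in H^1(L,\mZ_\ell)$ extends to a linking character in each of the following cases.
 \begin{enumerate}[label=(\roman*)]
  \item There is a connected closed subscheme $\Sigma \subset U$ with $\pi_1(\Sigma)(\mc) = 1$ and $f^{-1}(\Sigma) = \{y\}$ such that $a$ is the pullback of a class $\varepsilon \in \varprojlim_n H^2_\Sigma(U,\Lambda_n)$.
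  \item $U$ is separated and of finite type over a strictly henselian discrete valuation ring~$R$, and $S$ is an open subscheme of its geometric special fiber.
 \end{enumerate}
\end{proposition}

\begin{proof}
 We construct the maps~$\theta_n$ of Lemma~\ref{criterion}.

 (i). The preimage $\tilde{\Sigma}$ of~$\Sigma$ in~$\tilde{U}$ is $\Sigma \times \pi$.
 By \eqref{acyclic} and the excision sequence we have equivariant isomorphisms
 \[
  H^1(\tilde{U}-\tilde{\Sigma},\Lambda_n) \xrightarrow{\sim} H^2_{\tilde{\Sigma}}(\tilde{U},\Lambda_n) = C\big(\pi,H^2_\Sigma(U,\Lambda_n)\big).
 \]
 Let $\theta_n(\varphi)$ be the pullback to~$\tilde{S}^*$ of the class corresponding to $\varphi \cdot \varepsilon$.

 (ii). Choose an open immersion $j : U \to \bar{U}$ into a proper $R$-scheme, and let $i : \bar{U}_0 \to \bar{U}$ be the geometric special fiber.
 Let $\mathcal{M}$ be the direct image of~$\Lambda_n$ under $\tilde{U} \to U$, with its action of~$\pi$, and put $\mathcal{K} = i^*Rj_*\mathcal{M}$.
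 By proper base change and \eqref{acyclic},
 \[
  H^r(\bar{U}_0,\mathcal{K}) = H^r(U,\mathcal{M}) = H^r(\tilde{U},\Lambda_n) = 0 \qquad (r \geq 1).
 \]
 The restriction of~$\mathcal{K}$ to the open subscheme~$S$ is $f^*\mathcal{M}$.
 Therefore excision at~$y$ gives
 \[
  H^1(\bar{U}_0 - y,\mathcal{K}) \xrightarrow{\sim} H^2_y(S,f^*\mathcal{M}) = C\big(\pi,H^1(L,\Lambda_n)\big).
 \]
 Let $\theta_n(\varphi)$ be the image in $H^1(S-y,f^*\mathcal{M}) = H^1(\tilde{S}^*,\Lambda_n)$ of the class corresponding to $\varphi \cdot a$.

 In both cases the construction is compatible with reduction in~$n$, and the residue of~$\theta_n(1)$ at each point above~$y$ is~$a$.
\end{proof}

\section{Weights on semistable surfaces} \label{weights}

Let $\mO$ be a complete discrete valuation ring with quotient field~$F$.
We assume that its residue field is algebraically closed and that the residue characteristic is not in $\mN(\mc)$.
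Let $(\cY,H)$ be a projective strictly semistable pair over~$\mO$ in the sense of \cite{dJ96}, 6.3, of relative dimension two and with geometrically connected generic fiber.
Here $H$ denotes the horizontal part of the boundary, and we write $\cY_0$ for the special fiber.
At a closed point~$z$ there are local parameters $t_1,t_2,t_3$ such that $\cY_0$ is given by $t_1 \cdots t_r$ and $H$ by a product of some of the remaining parameters.

Let $Y$ be the geometric generic fiber.
By a \emph{sheet} we mean either $Y$ or an irreducible component of~$\cY_0$.
A sheet~$V$ is a smooth projective surface.
The components of $H + \cY_0$ not containing it cut out a simple normal crossings divisor on~$V$.
We call the components of this divisor the \emph{boundary curves} of~$V$ and denote its complement by~$V^\circ$.
A \emph{double curve} is a connected component of the intersection of two components of~$\cY_0$.
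It is a boundary curve of both.

We recall the standard description of tame coverings in this situation.
By Abhyankar's lemma and purity of the branch locus, a $\mc$-covering of~$Y^\circ$ extends, after a finite extension of~$\mO$, to an \'etale covering of the smooth locus of $\cY - H$.
For every sheet we thus have a homomorphism
\[
 \pi_1(V^\circ) \to \pi_1(Y^\circ)(\mc),
\]
defined up to conjugation.
For a boundary curve~$N$ of~$V$, let $\Gamma_N$ be the absolute Galois group of the henselization of the function field of~$V$ at~$N$.
The \emph{meridian} $\gamma_{V,N} \in \pi_1(Y^\circ)(\mc)$ is the image of the generator of the factor $\mZ_\ell(1) = \mZ_\ell$ of the tame inertia group.
It is central in the image of~$\Gamma_N$.

Near a closed point~$z$, every $\mc$-covering of~$Y^\circ$ is dominated, after extension of~$\mO$, by a covering obtained by extracting roots of the~$t_i$ (see \cite{Ill02}, Theorem~7.6).
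This gives a homomorphism
\begin{equation} \label{localgroup}
 \lambda_z : A_z = \{(m_1,m_2,m_3) \in \mZ_\ell^3 \mid m_1 + \ldots + m_r = 0\} \to \pi_1(Y^\circ)(\mc),
\end{equation}
again up to conjugation.
Equivalently, any ordering of the~$t_i$ defines a valuation of rank three of the function field of~$\cY$, and $A_z$ is an $\ell$-Sylow subgroup of its inertia group over~$\bar{F}$.
Let $e_1,e_2,e_3$ be the standard basis of~$\mZ_\ell^3$.
On the sheet $t_i = 0$, where $i \leq r$, the meridian of the boundary curve $t_j = 0$ is
\begin{equation} \label{meridians}
 \lambda_z(e_j - e_i) \quad \text{if } j \leq r, \qquad\qquad \lambda_z(e_j) \quad \text{if } j > r.
\end{equation}
In the second case it is also the meridian of the corresponding boundary curve of~$Y$.

Now fix a homomorphism from $\pi_1(Y^\circ)(\mc)$ to a profinite group~$G$, a closed normal subgroup $K \subseteq G$, and a continuous $G$-invariant character $s : K \to \mZ_\ell$.
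We regard meridians as elements of~$G$ and define the \emph{weight} of a boundary curve by
\[
 w_V(N) = \begin{cases} s(\gamma_{V,N}) & \text{if } \gamma_{V,N} \in K, \\ 0 & \text{otherwise.} \end{cases}
\]

\begin{definition} \label{admissible}
 The character~$s$ is \emph{admissible} on $(\cY,H)$ if the following holds for every sheet~$V$ and every boundary curve~$N$ of~$V$ with $w_V(N) \neq 0$.
 \begin{enumerate}[label=(\alph*)]
  \item The meridians of all boundary curves of~$V$ meeting~$N$ lie in~$K$.
  \item There is a continuous character $\chi : \Gamma_N \to \mZ_\ell$ which agrees with~$s$ on the preimage of~$K$.
 \end{enumerate}
\end{definition}

The next lemma is an \'etale form of Mumford's relation among the meridians in the boundary of a tubular neighborhood \cite{Mum61}.

\begin{lemma} \label{balancing}
 If $s$ is admissible and $w_V(N) \neq 0$, then
 \[
  \sum_{N'} w_V(N') \, (N' \cdot N)_V = 0,
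 \]
 where $N'$ runs through all boundary curves of~$V$, including~$N$.
\end{lemma}

\begin{proof}
 Fix~$n$.
 Modulo~$\ell^n$ the character~$\chi$ is the Kummer character of an element~$h$ of the henselized function field.
 Since principal units are $\ell^n$-th powers, we may take $h$ to be a rational function on~$V$.
 Put $m = \ord_N(h)$.

 At a closed point $z \in N$ choose local parameters $v_1,v_2$ of~$V$ such that $v_1$ defines~$N$ and $v_2$ defines the other boundary curve~$N'$ through~$z$, if there is one.
 Let $b_z$ be the order at~$z$ of the restriction of $hv_1^{-m}$ to~$N$.
 The inertia group of the valuation of rank two given by $z \in N$ is contained in~$\Gamma_N$.
 An $\ell$-Sylow subgroup of it has a basis dual to $v_1,v_2$, on which $\chi$ takes the values $m$ and~$b_z$ modulo~$\ell^n$.
 The first basis element maps to~$\gamma_{V,N}$.
 The second maps to a conjugate of~$\gamma_{V,N'}$, or to~$1$ if there is no~$N'$.
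 By admissibility, $m \equiv w_V(N)$, and $b_z \equiv w_V(N')$ or $b_z \equiv 0$, respectively.
 Finally,
 \[
  \sum_{z \in N} b_z = \big((\Div h - mN) \cdot N\big)_V = -m \, (N \cdot N)_V.
 \]
 This proves the assertion modulo~$\ell^n$ for every~$n$.
\end{proof}

For the rest of this section we assume that $s$ is admissible and that the following condition holds.
\begin{enumerate}
 \item[($*$)] There are algebraically independent units $u_1,u_2$ on~$Y^\circ$ such that $\ord_Z(u_1) = \ord_Z(u_2) = 0$ for every boundary curve~$Z$ of~$Y$ with $\gamma_{Y,Z} \in K$.
\end{enumerate}

\begin{lemma} \label{horizontal}
 Only double curves can have nonzero weight.
\end{lemma}

\begin{proof}
 By \eqref{meridians} it suffices to treat the boundary curves of~$Y$.
 Let $\mathcal{S}$ be the set of those with nonzero weight.
 By Definition~\ref{admissible}(a) and~($*$), the functions $u_1$ and~$u_2$ are invertible in a neighborhood of each $Z \in \mathcal{S}$, hence constant on~$Z$.
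 After blowing up points outside these curves, $(u_1,u_2)$ becomes a generically finite morphism to $\mP^1 \times \mP^1$ which contracts them.
 So the intersection matrix of~$\mathcal{S}$ is negative definite \cite{Mum61}.
 By Lemma~\ref{balancing} it annihilates the vector of weights.
 Hence $\mathcal{S}$ is empty.
\end{proof}

\begin{proposition} \label{cycle}
 Let $g$ be a nonzero rational function on~$\cY$ whose divisor is supported on $H + \cY_0$.
 Assume that $g$ has no pole along any boundary curve~$Z$ of~$Y$ with $\gamma_{Y,Z} \in K$.
 Then every double curve meeting a component of~$H$ along which $g$ vanishes has weight zero.
\end{proposition}

\begin{proof}
 Suppose that $N_0$ is such a double curve and has nonzero weight.
 Choose a $\mQ$-linear map $\mQ_\ell \to \mQ$ which does not kill this weight, and let $n_V(N) \in \mQ$ be the image of~$w_V(N)$.
 If the double curve~$N$ lies on $V$ and~$V'$, then $n_V(N) = -n_{V'}(N)$ by \eqref{meridians}.
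 So we may write $n(N)^2$ for the common square and define
 \[
  \Xi = \sum_N n(N)^2 \, N,
 \]
 the sum being taken over all double curves.

 We claim that $V_0 \cdot \Xi = 0$ for every component~$V_0$ of~$\cY_0$.
 For a triple point $z \in V_0$, let $V_1$ and~$V_2$ be the other components through~$z$.
 Put $n_{ij}(z) = n_{V_i}(N)$, where $N$ is the component of $V_i \cap V_j$ through~$z$.
 We have
 \begin{equation} \label{cocycle}
  n_{01}(z) + n_{12}(z) + n_{20}(z) = 0.
 \end{equation}
 Indeed, if one of the three weights is nonzero, then $\lambda_z(A_z)$ lies in~$K$ by Definition~\ref{admissible}(a), and \eqref{cocycle} follows from \eqref{meridians} and the additivity of~$s$.

 A double curve not contained in~$V_0$ meets $V_0$ transversally in triple points.
 These curves contribute $\sum_z n_{12}(z)^2$ to $V_0 \cdot \Xi$, where $z$ runs through the triple points on~$V_0$.
 For a double curve $N \subseteq V_0 \cap V_1$ we have $V_0 \cdot N = (N \cdot N)_{V_1}$.
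 Lemmas \ref{balancing} and~\ref{horizontal}, applied on~$V_1$, give
 \[
  n(N)^2 \, (N \cdot N)_{V_1} = - \sum_{z \in N} n_{10}(z) \, n_{12}(z),
 \]
 where the sum is over the triple points on~$N$.
 (If $N$ has weight zero, both sides vanish.)
 Each triple point on~$V_0$ lies on exactly two double curves of~$V_0$. Hence
 \begin{align*}
  V_0 \cdot \Xi &= \sum_z \big( n_{12}(z)^2 - n_{10}(z)n_{12}(z) - n_{20}(z)n_{21}(z) \big) \\
                &= \sum_z n_{12}(z) \big( n_{12}(z) + n_{01}(z) + n_{20}(z) \big) = 0,
 \end{align*}
 as claimed.

 A principal divisor has degree zero on every proper curve, so the claim yields
 \[
  0 = \Div(g) \cdot \Xi = \sum_{\cZ \subseteq H} \ord_{\cZ}(g) \, (\cZ \cdot \Xi).
 \]
 No component~$\cZ$ of~$H$ contains a double curve, so $\cZ \cdot \Xi \geq 0$.
 If $\cZ \cdot \Xi > 0$, then $\cZ$ meets a double curve of nonzero weight.
 Its meridian then lies in~$K$ by Definition~\ref{admissible}(a), and $\ord_{\cZ}(g) \geq 0$.
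 Thus all terms of the sum are nonnegative.
 The term belonging to a zero of~$g$ meeting~$N_0$ is positive, which is a contradiction.
\end{proof}

\section{Degenerating exceptional curves} \label{degenerating}

Let $(S,y,f)$ be a test surface for~$U$ with enough units $u_1,u_2$, and let $G$ and~$K$ be as in Section~\ref{setup}.
Let $S' \to S$ be a resolution of singularities, $S'_y$ its fiber over~$y$, and $E$ a smooth irreducible component of~$S'_y$.
We assume that $E$ degenerates in a characteristic $q \notin \mN(\mc)$, and we fix an embedding $k \hookrightarrow \bar{F}$ which exhibits this.
After a finite extension of~$F$, the base changes to~$\bar{F}$ of $S$, $y$, $S'$, $E$, $u_1$ and~$u_2$ are defined over~$F$.

By the criterion of N\'eron--Ogg--Shafarevich \cite{ST68}, the absolute Galois group of~$F$ acts on $H^1(E,\mZ_\ell)$ through an infinite quotient.
The restriction map $H^1(S'_y,\mZ_\ell) \to H^1(E,\mZ_\ell)$ is surjective because $S'_y$ is a curve.
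We can therefore choose a class
\[
 a \in H^1(S'_y,\mZ_\ell) = H^1(S' \times_S S_{(y)},\mZ_\ell)
\]
whose restriction to~$E$ is not fixed by any open subgroup of the Galois group.
We call such a class \emph{ramified} and denote its restriction to~$L$ by~$a$ as well.

Put $g = u_1 - u_1(y)$, a nonzero regular function on~$S$.
Compactify $S'$ over~$F$ and extend the compactification to a flat projective scheme over the valuation ring.
By de Jong's theorem (\cite{dJ96}, Theorem~6.5) it admits, after a further finite extension of~$F$, an alteration by a pair $(\cY,H)$ as in Section~\ref{weights} such that $H$ contains the preimages of the complement of~$S'$ and of the zero locus of~$g$.
We call any such pair a \emph{model} of the test surface.
It comes with a morphism $Y^\circ \to S-y$, and hence with a homomorphism $\pi_1(Y^\circ)(\mc) \to G$.

\begin{proposition} \label{notadmissible}
 Let $s : K \to \mZ_\ell$ be a continuous $G$-invariant character whose pullback to $\pi_1(L)$ is a ramified class~$a$.
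 Then $s$ is not admissible on any model.
\end{proposition}

\begin{proof}
 Suppose that $s$ is admissible on $(\cY,H)$.
 Since $\mu_\ell$ is constant on~$U$, adjoining all $\ell^n$-th roots of~$u_i$ defines a $\mc$-covering of~$U$.
 So $K$ acts trivially on these roots.
 The meridian of a boundary curve~$Z$ of~$Y$ acts on them through $\ord_Z(u_i) \bmod \ell^n$.
 This proves~($*$).
 The poles of~$g$ on~$Y$ are poles of~$u_1$, so Proposition~\ref{cycle} applies to~$g$.

 Let $\cZ$ be a component of~$H$ whose generic fiber dominates~$E$.
 It is a strictly semistable curve, and its geometric generic fiber~$Z$ is connected.
 The function~$g$ vanishes along~$\cZ$.
 Every node~$z$ of the special fiber of~$\cZ$ is a point of intersection of~$\cZ$ with a double curve~$N$, and by Proposition~\ref{cycle} this curve has weight zero.

 We compute the weight in a second way.
 The spectrum of the henselized local ring of~$Y$ at the generic point of~$Z$ maps to $S' \times_S S_{(y)}$, and its generic point maps to~$L$.
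 Hence the image of~$\Gamma_Z$ in~$G$ lies in~$K$, and the pullback of~$s$ to~$\Gamma_Z$ is the composite
 \[
  \Gamma_Z \to \pi_1(Z) \to \pi_1(E) \xrightarrow{a} \mZ_\ell.
 \]
 Choose parameters at~$z$ such that $\cY_0$ is given by $t_1t_2$ and $\cZ$ by~$t_3$.
 The valuation belonging to the ordering $t_3,t_1,t_2$ realizes $A_z$ as a subgroup of~$\Gamma_Z$.
 The element $e_2 - e_1 \in A_z$ maps to a meridian of~$N$ in~$G$, and to the vanishing cycle of the node~$z$ in $H_1(Z,\mZ_\ell)$.
 So the weight of~$N$ is, up to sign, the value of~$a|_Z$ on this vanishing cycle.

 We conclude that $a|_Z$ is zero on all vanishing cycles of~$\cZ$.
 By the Picard--Lefschetz formula (\cite{SGA7}, Exp.~XV) it is Galois invariant.
 But $H^1(E,\mZ_\ell) \to H^1(Z,\mZ_\ell)$ is injective and equivariant, and $a$ is ramified.
 This is a contradiction.
\end{proof}

\begin{corollary} \label{nolinking}
 A ramified class does not extend to a linking character.
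\end{corollary}

\begin{proof}
 It suffices to show that a linking character~$s$ is admissible on a model.
 Suppose that $w_V(N) \neq 0$, and let $\Gamma \subseteq G$ be the image of~$\Gamma_N$.
 As $\Gamma$ centralizes~$\gamma_{V,N}$, the group $\rho(\Gamma) = \Gamma/(\Gamma \cap K)$ has order prime to~$\ell$.
 So every pro-$\ell$ subgroup of~$\Gamma$ lies in~$K$.
 The meridian of a boundary curve meeting~$N$ has a conjugate in such a subgroup, as we saw in the proof of Lemma~\ref{balancing}.
 This gives condition~(a).
 Moreover, $H^i(\rho(\Gamma),\Lambda_n) = 0$ for $i = 1,2$.
 By the inflation-restriction sequence, the invariant character $s \bmod \ell^n$ of $\Gamma \cap K$ extends uniquely to~$\Gamma$.
 Passing to the limit gives condition~(b).
\end{proof}

\section{Singularities along a global curve} \label{global}

Over a global base the singular locus is an arithmetic curve with a large fundamental group, and Proposition~\ref{existence} does not apply.
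We use instead that the cohomological dimension of this curve is small.

\begin{lemma} \label{duality}
 Let $U$ be $K(\pi,1)$ with respect to~$\mc$, and let $\Sigma \subset U$ be a closed subscheme.
 Assume that $H^d(\Sigma',-)$ vanishes on locally constant finite $\ell$-primary sheaves for all finite \'etale $\Sigma' \to \Sigma$.
 Let $\xi$ be a point of $U - \Sigma$ with values in a field whose absolute Galois group~$P$ is a pro-$\ell$ group.
 Assume that $P \to \pi$ has kernel $P_0 \cong \mZ_\ell$ and that its image~$Q$ is a Poincar\'e group of dimension~$d$.
 Then the map
 \[
  H^1(U-\Sigma,M) \to H^1(P_0,M)
 \]
 is zero for every finite $\ell$-primary $\pi$-module~$M$.
\end{lemma}

\begin{proof}
 Let $\alpha \in H^1(U-\Sigma,M)$.
 Its image $\alpha_0$ is a $Q$-invariant element of $M_0 = \Hom(P_0,M)$.
 Put $M' = \Hom(M_0,I)$, where $I$ is the dualizing module of~$Q$.
 By Poincar\'e duality for~$Q$ it suffices to show that $\alpha_0 \cup \beta = 0$ in $H^d(Q,M_0 \otimes M')$ for every $\beta \in H^d(Q,M')$.

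 Let $\Sigma_Q$ be the preimage of~$\Sigma$ in~$U_Q$ and $j$ the inclusion of its complement.
 View $\beta$ as a class on~$U_Q$.
 It vanishes on~$\Sigma_Q$, so it lifts to $H^d(U_Q,j_!M')$.
 The cup product of this lift with~$\alpha$ lies in $H^{d+1}(U_Q,j_!(M \otimes M'))$.
 Hence the class $\alpha \cup \beta$ on $U_Q - \Sigma_Q$ extends to~$U_Q$.
 It is therefore zero, because
 \[
  H^{d+1}(U_Q,M \otimes M') = H^{d+1}(Q,M \otimes M') = 0
 \]
 by Lemma~\ref{torsionfree}.
 The point~$\xi$ lifts to $U_Q - \Sigma_Q$, so $\alpha \cup \beta$ vanishes in $H^{d+1}(P,M \otimes M')$.
 The Hochschild--Serre spectral sequence identifies this group with $H^d(Q,M_0 \otimes M')$ and, being multiplicative, identifies $\alpha \cup \beta$ with $\pm\alpha_0 \cup \beta$.
\end{proof}

Let $X$ be a separated scheme of finite type over $\mZ$ or~$\mZ_p$.
Suppose that we are given the following data.
\begin{enumerate}[label=(\arabic*)]
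 \item A closed subscheme $\Sigma \subset X$ which is affine, regular, connected, of dimension one and of finite type over~$\mZ$. Its function field~$k_0$ is a global field.
 \item An elliptic curve $\cE$ over~$X$ and a section $\sigma \in \cE(X-\Sigma)$. We write $E$ for the fiber of~$\cE$ over $\Spec k_0$ and $C$ for the affine cone over a plane cubic model of~$E$.
 \item A morphism $C \to X$ which restricts to the natural map $\Spec k_0 \to \Sigma$ on the vertex and sends no other point to~$\Sigma$. We require that $\cE$ pulls back to $E \times_{k_0} C$ and $\sigma$ to the projection $C - 0 \to E$.
 \item Two functions $h_1,h_2$ on~$X$ which vanish on~$\Sigma$ and whose pullbacks to~$C$ are algebraically independent over~$k_0$.
\end{enumerate}

\begin{proposition} \label{globalcase}
 Suppose that $j(E)$ is not integral at a finite place~$v$ of~$k_0$ whose residue characteristic is not in $\mN(\mc)$.
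 Then no geometric point of~$\Sigma$ of residue characteristic different from~$\ell$ has a basis of \'etale neighborhoods in~$X$ which are $K(\pi,1)$ with respect to~$\mc$.
\end{proposition}

\begin{proof}
 Otherwise there is a $K(\pi,1)$-neighborhood~$U$ on which $\cE[\ell^2]$ is constant and $\ell$, $u_1 = 1-h_1$ and $u_2 = 1-h_2$ are invertible.
 Then $\mu_{\ell^2}$ is constant on~$U$.
 In particular, $U$ has no real points and is of finite $\ell$-cohomological dimension.
 The action of $\pi_1(U)$ on the Tate module $T_\ell\cE$ factors through~$\pi$.

 The preimage $\Sigma_U$ of~$\Sigma$ is nonempty and \'etale over~$\Sigma$.
 Its components, and those of its finite \'etale coverings, are affine curves over finite fields or spectra of rings of $S$-integers of totally imaginary number fields in which $\ell$ is invertible.
 So $\Sigma_U$ satisfies the hypothesis of Lemma~\ref{duality} with $d = 3$ (\cite{NSW08}, 8.3.18 and \cite{Mil06}, II.2.9).
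 Pulling back the multiplication by~$\ell^n$ along~$\sigma$, we obtain a class
 \[
  \alpha \in \varprojlim_n H^1(U-\Sigma_U,\cE[\ell^n]).
 \]

 Let $k$ be an algebraic closure of~$k_0$.
 Choose a point~$y$ of $U \times_X C_k$ above the vertex and a connected affine neighborhood~$S$ of~$y$ containing no other such point.
 This is a test surface with enough units.
 Blowing up~$y$ resolves it, and the exceptional fiber is~$E_k$, which degenerates at~$v$.
 Let $a \in \Hom(T_\ell E,\mZ_\ell)$ be a ramified class.
 The class~$\alpha$ induces the homomorphism $G \to T_\ell E$ given by the projection $S-y \to E_k$.
 Let $s$ be the restriction of $a \circ \alpha$ to~$K$.
 It is invariant and pulls back to~$a$ on~$L$.

 Apply de Jong's theorem over a finite extension~$F_0$ of the completion of~$k_0$ at~$v$.
 We obtain a strictly semistable pair $(\cY',H')$ over the ring of integers of~$F_0$, with a morphism from the generic fiber of $\cY' - H'$ to $U - \Sigma_U$, whose base change to the completed maximal unramified extension is a model $(\cY,H)$.
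 We show that $s$ is admissible on this model, which contradicts Proposition~\ref{notadmissible}.

 Condition~(b) holds because $s$ extends to~$G$.
 The morphism $Y^\circ \to E_k$ extends to~$Y$, so only double curves have nonzero weight.
 Let $N$ be a double curve of nonzero weight and $z \in N$ a closed point.
 For condition~(a) it is enough to prove that $A_z$ maps trivially to~$\pi$.

 Consider a valuation of rank three on the function field of~$\cY'$ given by parameters at the image of~$z$, and let $P$ be an $\ell$-Sylow subgroup of its decomposition group.
 The residue field is finite, so $P$ is an extension of~$\mZ_\ell$ by~$\mZ_\ell^3$.
 The kernel of $P \to \Gal(\bar{F}_0|F_0)$ is~$A_z$.
 The image $P/A_z$ is an extension of an unramified group~$\mZ_\ell$ by an inertia group~$\mZ_\ell$.
 This image acts faithfully on~$T_\ell E$.
 Indeed, an element acting trivially has trivial cyclotomic character and so lies in the inertia group, and the latter acts with infinite image because $j(E)$ is not integral.
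 Since the action on~$T_\ell E$ factors through~$\pi$, the kernel~$P_0$ of $P \to \pi$ is contained in $A_z \cong \mZ_\ell^2$.

 The group~$P_0$ contains the element of~$A_z$ defining the meridian of~$N$, and $A_z/P_0$ is torsion free by Lemma~\ref{torsionfree}.
 Suppose that $P_0 \neq A_z$.
 Then $P_0 \cong \mZ_\ell$, and $P/P_0$ is a successive extension of three copies of~$\mZ_\ell$, hence a Poincar\'e group of dimension three (\cite{NSW08}, III, \S7).
 By Lemma~\ref{duality}, $\alpha$ vanishes on~$P_0$.
 So $N$ has weight zero, contrary to assumption.
 Therefore $P_0 = A_z$.
\end{proof}

\section{The main results} \label{main}

We begin with surfaces over a field.

\begin{proof}[Proof of Theorem~\ref{introsurfaces}(i)]
 Choose a prime $\ell \in \mN(\mc)$.
 The characteristic of~$k$ is $0$ or~$q$, so $\ell$ is invertible on~$U$.
 Let $y \in U$ be the image of the degenerating exceptional curve and $S$ an affine open neighborhood of~$y$.
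 This is a test surface with enough units.
 If $U$ were $K(\pi,1)$ with respect to~$\mc$, then Proposition~\ref{existence}(i) with $\Sigma = \{y\}$ would extend every class in $H^1(L,\mZ_\ell)$ to a linking character.
 This contradicts Corollary~\ref{nolinking}.
\end{proof}

An aspherical variety need not be $K(\pi,1)$ in the profinite sense, so part~(ii) does not follow formally.
We repeat the argument with discrete groups.

\begin{proof}[Proof of Theorem~\ref{introsurfaces}(ii)]
 Suppose that $U(\mC)$ is aspherical.
 Let $E$ be the degenerating curve, $y$ its image, $u_1,u_2$ the given units and $g = u_1 - u_1(y)$.
 Choose a smooth projective compactification of a resolution of~$U$ on which $E$ appears, such that the boundary, the exceptional curves and the zeros of~$g$ form a simple normal crossings divisor.
 These data spread out to a smooth projective family with a relative simple normal crossings divisor over an irreducible $\bar{\mQ}$-variety~$M$, the given data being the fiber over a generic complex point.
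 By Ehresmann's theorem the family of pairs is topologically locally trivial over the connected space~$M(\mC)$.
 So in every fiber, deleting the boundary and collapsing the exceptional fibers yields a space homeomorphic to~$U(\mC)$, on which $u_1$ and~$u_2$ are continuous and nowhere zero.
 After shrinking~$M$ they are algebraically independent on every fiber.

 The Jacobians of the curves~$E$ define a morphism from~$M$ to the coarse moduli space of principally polarized abelian varieties.
 The closure of its image is not complete.
 Otherwise the valuative criterion would give potentially good reduction at every valuation that is trivial on~$\bar{\mQ}$.
 Hence there is a curve in~$M_\mC$ along which the Jacobian degenerates at some point at infinity.
 By semistable reduction (\cite{KM98}, Theorem~7.17) we obtain a projective strictly semistable pair $(\cY,H)$ over a germ of a smooth complex curve which dominates our family, with $H$ containing the preimage of the given divisor.
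 Let $Y$ be a nearby fiber.
 From now on $U$, $y$ and~$E$ refer to this fiber, and fundamental groups are topological.
 Choose a rational cohomology class~$a$ on the exceptional fiber over~$y$ whose restriction to~$E$ is not invariant under monodromy, and view it as a class on the link~$L$.

 Put $\pi = \pi_1(U)$, $G = \pi_1(U-y)$ and $K = \ker(G \to \pi)$.
 The group~$\pi$ is torsion free because $U$ is aspherical and of finite dimension.
 The group~$K$ is the fundamental group of the complement of the preimage of~$y$ in the contractible universal covering.
 So excision gives a $G$-equivariant isomorphism
 \[
  H_1(K,\mQ) \cong \mQ[\pi] \otimes H_1(L,\mQ).
 \]
 The augmentation and~$a$ define an invariant character $s : K \to \mQ$ extending~$a$.
 If $\gamma \in K$ commutes with an element outside~$K$, then its homology class is fixed by an element of infinite order of~$\pi$.
 Having finite support, the class is zero, and $s(\gamma) = 0$.

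 For a component~$V$ of the special fiber, $V^\circ$ can be pushed into~$Y^\circ$, up to homotopy.
 Near a point~$z$ of the special fiber, $Y^\circ$ is given by $t_1 \cdots t_r = \mathrm{const}$ with some coordinate hyperplanes removed.
 This gives \eqref{localgroup} and \eqref{meridians} with $\mZ$ in place of~$\mZ_\ell$.
 Define weights as before, and let $\Gamma_N$ be the fundamental group of the normal circle bundle over the complement in~$N$ of the other boundary curves.
 The meridian of~$N$ is central in~$\Gamma_N$, and $\Gamma_N$ contains meridians of all boundary curves meeting~$N$.
 If $w_V(N) \neq 0$, then $\Gamma_N$ therefore maps to~$K$.
 This gives condition~(a) of Definition~\ref{admissible}.
 Lemma~\ref{balancing} follows by applying~$s$ to Mumford's relation $\sum_{N'} (N' \cdot N)_V \, \gamma_{V,N'} = 0$ in $H_1(\Gamma_N,\mZ)$, in which one meridian of~$N'$ is taken at each point of $N' \cap N$ for $N' \neq N$.
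 Condition~($*$) holds because the winding numbers of $u_1$ and~$u_2$ vanish on~$K$.

 The proofs of Lemma~\ref{horizontal} and Proposition~\ref{cycle} use only these facts.
 So all double curves meeting a component $\cZ$ of~$H$ that dominates~$E$ have weight zero.
 Their meridians are the vanishing cycles of~$\cZ$, pushed into the punctured tubular neighborhood of $Z = \cZ \cap Y$, which maps to a punctured conical neighborhood of~$y$.
 Thus $a|_Z$ is zero on all vanishing cycles.
 By the Picard--Lefschetz formula $a|_Z$, and hence $a|_E$, is invariant under monodromy.
 This is a contradiction.
\end{proof}

For explicit examples we use the cubic form
\[
 \Phi_j = x_2^2x_3 + x_1x_2x_3 - x_1^3 + \frac{36x_1x_3^2 + x_3^3}{j-1728}.
\]
Over a ring in which $j(j-1728)$ is invertible it defines an elliptic curve~$E_j$ with $j$-invariant~$j$.
If the ring is regular, the affine cone $\Phi_j = 0$ is normal.
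The functions $x_1$ and~$x_2$ are algebraically independent on each of its fibers.

\begin{corollary}
 Let $j \in \mC$ be transcendental and
 \[
  X = \{ x \in \mC^3 \mid \Phi_j(x) = 0,\ x_1 \neq 1,\ x_2 \neq 1 \}.
 \]
 No \'etale neighborhood of the origin in the normal affine surface~$X$ is aspherical, and none is $K(\pi,1)$ with respect to any nontrivial full class of finite groups. \qed
\end{corollary}

We turn to henselian bases.

\begin{theorem} \label{henselian}
 In each of the following cases, a geometric point over the origin of the special fiber of~$X$ has no basis of \'etale neighborhoods which are $K(\pi,1)$ with respect to~$\mc$.
 \begin{enumerate}[label=(\roman*)]
  \item $R$ is a henselian discrete valuation ring dominating~$\mZ_p$ with residue field algebraic over~$\mF_p$, the set $\mN(\mc)$ contains a prime $\ell \neq p$, and
  \[
   X = \Spec R[x_1,x_2,x_3]/(\Phi_j),
  \]
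  where $j \in \mZ_p$ is transcendental over~$\mQ$ and $j(j-1728)$ is a unit.
  \item $R$ is a strictly henselian discrete valuation ring of characteristic zero with uniformizer~$\varpi$, the class $\mc$ is nontrivial, the residue characteristic is not in $\mN(\mc)$, and
  \[
   X = \Spec R[x_1,x_2,x_3]/(\Phi_j - \varpi),
  \]
  where the residue class of $j \in R$ is transcendental over the prime field.
 \end{enumerate}
 In case~(ii), $X$ is regular, and it is smooth over~$R$ outside the origin of the special fiber.
\end{theorem}

\begin{proof}
 If there is such a basis, there is a $K(\pi,1)$-neighborhood~$U$ on which $u_1 = 1-x_1$ and $u_2 = 1-x_2$ are invertible.

 (i). We may assume that $U$ lies over a finite unramified extension~$R'$ of~$R$ over which $E_j[\ell]$ is constant.
 Replace $R'$ by its maximal unramified $\mc$-extension and $U$ by the component of the base change containing the given point.
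 This does not change~$\tilde{U}$, so \eqref{acyclic} still holds.
 Now all $E_j[\ell^n]$ are constant over~$R'$.
 The group $\pi_1(\Spec R')$ is procyclic and its order is not divisible by any prime in $\mN(\mc)$.

 Let $\Sigma$ be the connected component through the given point of the preimage in~$U$ of the vertex section.
 As $R'$ is henselian, $\Sigma$ is finite \'etale over~$R'$, and $\pi_1(\Sigma)(\mc) = 1$.
 Let $y$ be a point of the geometric generic fiber of~$U$ above~$\Sigma$, and let $S$ be a connected affine neighborhood of~$y$ in this fiber containing no other point above the vertex.
 This is a test surface with enough units.
 Its exceptional fiber is~$E_j$, which degenerates in characteristic zero.
 (The valuation used here is unrelated to the $p$-adic one.)

 Since the $\ell$-primary torsion of~$E_j$ is constant, every class $a \in \Hom(T_\ell E_j,\mZ_\ell)$ comes from a compatible system of classes in $H^1(E_{j,R'},\Lambda_n)$.
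 Pull these back to the punctured cone and apply the connecting homomorphism.
 This gives a class in $\varprojlim_n H^2_\Sigma(U,\Lambda_n)$ which induces~$a$ on~$L$.
 By Proposition~\ref{existence}(i), $a$ extends to a linking character.
 For ramified~$a$ this contradicts Corollary~\ref{nolinking}.

 (ii). The special fiber of~$X$ is the cone over the reduction of~$E_j$, which degenerates in the residue characteristic of~$R$.
 A connected affine neighborhood of the given point in the geometric special fiber of~$U$ is a test surface with enough units.
 Now Proposition~\ref{existence}(ii) contradicts Corollary~\ref{nolinking}.

 For the last assertion, note that the special fiber is smooth outside the origin and that the generic fiber is smooth by Euler's identity.
 At the origin $\Phi_j - \varpi$ is not contained in the square of the maximal ideal $(\varpi,x_1,x_2,x_3)$.
\end{proof}

\begin{theorem} \label{globaltheorem}
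 Let $\ell \in \mN(\mc)$ and $p \notin \mN(\mc)$ be primes.
 \begin{enumerate}[label=(\roman*)]
  \item Let $A = \mZ[1/(p(1728p-1))]$ and $j = 1/p$, or let $A = \mF_p[j,1/(j(j-1728))]$ with $j$ a variable.
  Put $X = \Spec A[x_1,x_2,x_3]/(\Phi_j)$.
  Then no geometric point of the vertex section of residue characteristic different from~$\ell$ has a basis of \'etale neighborhoods which are $K(\pi,1)$ with respect to~$\mc$.
  \item Over $\mZ$ and over~$\mZ_p$ there is a normal flat scheme of finite type and dimension four which is smooth outside a curve~$\Sigma$ in the fiber over~$p$, and such that no geometric point of~$\Sigma$ has such a basis.
 \end{enumerate}
\end{theorem}

\begin{proof}
 (i). Apply Proposition~\ref{globalcase} with $\Sigma$ the vertex section, $\cE$ the pullback of~$E_j$, $\sigma$ the projection, $C$ the generic fiber over~$A$ and $h_i = x_i$.
 The place~$v$ is $p$ in the first case and $j = \infty$ in the second.

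 (ii). Let $R$ be $\mZ$ or~$\mZ_p$, let $A = R[j,1/(j(j-1728))]$ with $j$ a variable, and put
 \[
  X' = \Spec \bigoplus_{n \geq 0} H^0\big(E_j \times \mP^1_A,\mO(n,n)\big).
 \]
 The higher cohomology of $\mO(n,n)$ vanishes for $n > 0$.
 So $X'$ is flat over~$A$ and its fibers are normal cones of dimension three.
 Let $z_1,z_2$ be the coordinates of~$\mP^1$ and define $X \subset X'$ by the equation
 \[
  x_1z_2 - x_2z_1 = p.
 \]
 The sections $x_1,x_2$ have no common zero on~$E_j$.
 So the left hand side cuts out the graph~$D$ of the morphism $(x_1:x_2) : E_j \to \mP^1$, which is smooth over~$A$.
 Let $\Sigma = \Spec A/pA$ be the intersection of~$X$ with the vertex section.
 Over $A[1/p]$ the scheme~$X$ is the complement of~$D$ in $E_j \times \mP^1$.
 Over $A/pA$ the scheme $X - \Sigma$ is a $\mathbb{G}_m$-bundle over~$D$.
 Hence $X - \Sigma$ is smooth over~$A$.
 At the points of~$\Sigma$ the local rings of~$X'$ have depth at least $1+2$, so those of~$X$ have depth at least two.
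 By Serre's criterion $X$ is normal, and it is flat over~$R$ of dimension four.

 Let $\cE$ be the pullback of~$E_j$ and $\sigma$ the projection $X - \Sigma \to E_j$.
 The substitution $z_i \mapsto x_i$ defines a morphism to~$X$ from the cone~$C$ over the cubic~$E_j$ over~$\mF_p(j)$.
 The functions $h_i = x_iz_i$ pull back to~$x_i^2$.
 Thus we have the data (1)--(4) of Section~\ref{global}, and Proposition~\ref{globalcase} applies with the place $j = \infty$.
\end{proof}

Theorem~\ref{introarithmetic} follows from Theorems \ref{henselian} and~\ref{globaltheorem}.
Note that an element~$j$ as in Theorem~\ref{henselian}(i) exists, since the condition $j(j-1728) \in \mZ_p^\times$ defines a nonempty open, hence uncountable, subset of~$\mZ_p$.

\begin{thebibliography}{NSW08}

\bibitem[Ach15]{Ach15}
P.~Achinger.
\newblock $K(\pi,1)$-neighborhoods and comparison theorems.
\newblock {\em Compositio Mathematica}, 151:1945--1964, 2015.

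\bibitem[Ach17]{Ach17}
P.~Achinger.
\newblock Wild ramification and $K(\pi,1)$ spaces.
\newblock {\em Inventiones Mathematicae}, 210:453--499, 2017.

\bibitem[AGV72]{SGA4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier.
\newblock {\em Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4)}.
\newblock Lecture Notes in Mathematics 269, 270, 305. Springer, 1972--73.

\bibitem[AM69]{AM69}
M.~Artin and B.~Mazur.
\newblock {\em Etale homotopy}.
\newblock Lecture Notes in Mathematics 100. Springer, 1969.

\bibitem[dJ96]{dJ96}
A.~J. de~Jong.
\newblock Smoothness, semi-stability and alterations.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 83:51--93, 1996.

\bibitem[DK73]{SGA7}
P.~Deligne and N.~Katz.
\newblock {\em Groupes de monodromie en g\'eom\'etrie alg\'ebrique (SGA 7 II)}.
\newblock Lecture Notes in Mathematics 340. Springer, 1973.

\bibitem[Fal88]{Fal88}
G.~Faltings.
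\newblock $p$-adic Hodge theory.
\newblock {\em Journal of the American Mathematical Society}, 1:255--299, 1988.

\bibitem[Fri73]{Fri73}
E.~M. Friedlander.
\newblock $K(\pi,1)$'s in characteristic $p>0$.
\newblock {\em Topology}, 12:9--18, 1973.

\bibitem[H\"ub16]{Hue16}
K.~H\"ubner.
\newblock {\em Aspherical neighborhoods on arithmetic surfaces}.
\newblock PhD thesis, Heidelberg, 2016.

\bibitem[H\"ub17]{Hue17}
K.~H\"ubner.
\newblock Aspherical neighborhoods on arithmetic surfaces: the local case.
\newblock arXiv:1702.05736, 2017.

\bibitem[Ill02]{Ill02}
L.~Illusie.
\newblock An overview of the work of K.~Fujiwara, K.~Kato, and C.~Nakayama on logarithmic \'etale cohomology.
\newblock {\em Ast\'erisque}, 279:271--322, 2002.

\bibitem[KM98]{KM98}
J.~Koll\'ar and S.~Mori.
\newblock {\em Birational geometry of algebraic varieties}.
\newblock Cambridge University Press, 1998.

\bibitem[Lyn50]{Lyn50}
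R.~C. Lyndon.
\newblock Cohomology theory of groups with a single defining relation.
\newblock {\em Annals of Mathematics}, 52:650--665, 1950.

\bibitem[Mil06]{Mil06}
J.~S. Milne.
\newblock {\em Arithmetic duality theorems}.
\newblock BookSurge, second edition, 2006.

\bibitem[Mum61]{Mum61}
D.~Mumford.
\newblock The topology of normal singularities of an algebraic surface and a criterion for simplicity.
\newblock {\em Publications Math\'ematiques de l'IH\'ES}, 9:5--22, 1961.

\bibitem[NSW08]{NSW08}
J.~Neukirch, A.~Schmidt, and K.~Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer, second edition, 2008.

\bibitem[Sch07]{Sch07}
A.~Schmidt.
\newblock Rings of integers of type $K(\pi,1)$.
\newblock {\em Documenta Mathematica}, 12:441--471, 2007.

\bibitem[Sch10]{Sch10}
A.~Schmidt.
\newblock \"Uber Pro-$p$-Fundamentalgruppen markierter arithmetischer Kurven.
\newblock {\em Journal f\"ur die reine und angewandte Mathematik}, 640:203--235, 2010.

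\bibitem[ST68]{ST68}
J.-P. Serre and J.~Tate.
\newblock Good reduction of abelian varieties.
\newblock {\em Annals of Mathematics}, 88:492--517, 1968.

\end{thebibliography}

\end{document}
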